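\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\la{{\langle}}
\def\ra{{\rangle}}
\def\dd{\,\mathrm{d}}
\def\ii{\mathrm{i}}
\def\sd{{\mathsf d}}
\def\sB{{\mathsf B}}
\def\BB{{\mathbb B}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\Sp{{\mathbb S}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Bernstein inequalities on the unit ball]
{An elementary proof of Bernstein inequalities on the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{41A17, 41A63, 42B25}
\keywords{Bernstein inequality, doubling weight, maximal function, unit ball, simplex}

\begin{abstract}
A short, self-contained proof is given for the weighted $L^p$ Bernstein inequalities of
Beberok and Xu on the unit ball. Its tools are the maximum principle and Cauchy's estimate
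in one complex variable, and it treats derivatives of all orders at once. It requires no
symmetry of the weight and works for $0<p\le\infty$. The same argument yields the
inequalities of Ge and Xu on the simplex, on which the original proof was based.
\end{abstract}

\maketitle

\section{Introduction}

The classical Bernstein inequalities in several variables have recently been strengthened,
first on the triangle and the simplex \cite{X23, GX} and then on the unit ball
$\BB^d=\{x\in\RR^d:\|x\|\le1\}$ \cite{BX}. On the ball, the classical inequalities
(cf. \cite{Dai, DaiX}) estimate $\varphi^r\partial_i^r f$ and $D_{i,j}^r f$ for a polynomial
$f$, where
$$
 \varphi(x)=\sqrt{1-\|x\|^2} \quad\text{and}\quad D_{i,j}=x_i\partial_j-x_j\partial_i .
$$
Beberok and Xu introduced the factors
$$
 \Phi_i(x)=\frac{\varphi(x)}{\sqrt{x_i^2+\varphi(x)^2}}\ge\varphi(x)
 \quad\text{and}\quad
 \Phi_{i,j}(x)=\frac1{\sqrt{x_i^2+x_j^2}}\ge 1 .
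$$
Their main theorem \cite[Theorem 3.1]{BX} states that every polynomial $f$ of degree at most
$n$ satisfies
\begin{equation}\label{eq:BX}
 \|\Phi_i^r\partial_i^r f\|_{L^p(W)}\le c\,n^r\|f\|_{L^p(W)},\qquad
 \|\Phi_{i,j}D_{i,j}f\|_{L^p(W)}\le c\,n\|f\|_{L^p(W)},
\end{equation}
whenever $1\le p\le\infty$, $r\in\NN$, and $W$ is a doubling weight that is even in each
variable. Our purpose is to prove this theorem from first principles.

The proof in \cite{BX} splits $f$ into $2^d$ parts according to parity and moves each part to
the simplex, with a weight of its own. After a distinction of cases, it applies two results of
Ge and Xu: a Remez-type inequality \cite[Lemma 3.9]{GX}, and the Bernstein inequalities on the
simplex \cite[Theorem 3.1]{GX}, which rest on estimates for derivatives of highly localized
kernels. Higher derivatives are reached by an induction, which needs the weights
$\Phi_i^{kp}W$ to be doubling. More recently, Beberok \cite[Lemma 3.4]{Be} observed the
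pointwise bound
\begin{equation}\label{eq:Be}
 |\Phi_i(x)\partial_i f(x)|^2\le\|\nabla f(x)\|^2-\la x,\nabla f(x)\ra^2
\end{equation}
and used it for $p=2$, $r=1$ and the Jacobi weight; a bound of the same kind on the simplex is
in \cite[Proposition 6.1]{FS}. The right-hand side of \eqref{eq:Be} is the squared length of the
gradient of $f$, regarded as a function on the sphere $\Sp^d$. Thus \eqref{eq:Be} offers a way
to reduce the first-order inequality to the theory of doubling weights on the sphere in
\cite{Dai} and \cite[Chapter 5]{DaiX}. It does not replace that theory, nor does it cover
higher derivatives.

We use none of these results. With $f^*$ denoting a Peetre-type maximal function of $f$, the
maximum principle shows that $|f|\le c f^*(x)$ on a complex disc of radius $1/(2n)$ through
$x$, and Cauchy's estimate then gives
$$
 |\Phi_i(x)^r\partial_i^r f(x)|\le c\,r!\,(2n)^r f^*(x),\qquad
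 |\Phi_{i,j}(x)D_{i,j}f(x)|\le c\,n f^*(x).
$$
The same estimate for first derivatives implies $\|f^*\|_{L^p(W)}\le c\|f\|_{L^p(W)}$, and this
is the only place where the weight enters. There are no orthogonal polynomials, kernels or
covering lemmas, no cases and no induction. Even the Bernstein inequality in one variable is
not needed. As a by-product, \eqref{eq:BX} holds for all doubling measures and all
$0<p\le\infty$.

Several ingredients have a history. The maximal function is due to Peetre \cite{P}. Dai
\cite{Dai} applied it to polynomial inequalities with doubling weights in several variables,
extending the one-dimensional theory of \cite{MT}. For doubling weights its boundedness, our
Lemma~\ref{lem:max}, is known (see \cite{Dai} for the sphere and \cite[Lemma 4.3]{LWW} for the
ball). We include a direct proof, which follows Peetre's idea of deriving it from a bound for
the gradient. Lifting the ball to a hemisphere is standard \cite{DaiX}. Restricting a
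polynomial to an inscribed ellipse is the method of Sarantopoulos \cite{S}, and complexified
ellipses are familiar from the study of the extremal function \cite{L, BLMR}. The half-plane
argument in Lemma~\ref{lem:complex} is the classical one for functions of exponential type.
What we add is the passage from these ellipses to the straight complex discs of
Lemma~\ref{lem:point}, which makes the rest of the machinery unnecessary.

Section 2 fixes the notation. The inequalities on the ball are stated and proved in Section 3.
Section 4, which is not needed for the ball, adapts the proof to the simplex.

In what follows, $c$ stands for a positive constant, not necessarily the same at each
occurrence, that is independent of the polynomial and of its degree.

\section{Preliminary}

This section contains only definitions and their immediate consequences. The first subsection
describes the geometry of the ball, and the second introduces doubling measures and the maximal
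function.

\subsection{The ball as a hemisphere}
We write $\|\cdot\|$ for the Euclidean norm of real and complex vectors, and $e_1,e_2,\ldots$
for the standard basis. The geodesic distance $\sd_\Sp(X,Y)=\arccos\la X,Y\ra$ on the unit
sphere $\Sp^d\subset\RR^{d+1}$ satisfies $\sd_\Sp(X,Y)\le 2\|X-Y\|$. For $x\in\BB^d$ and
$Z\in\CC^{d+1}$, put
$$
 \wh x=(x,\varphi(x))\in\Sp^d \quad\text{and}\quad \psi(Z)=(Z_1,\ldots,Z_d).
$$
The map $x\mapsto\wh x$ identifies $\BB^d$ with the closed upper hemisphere, and $\psi$ inverts
it. The usual distance on the ball, which is the one used in \cite{BX}, is
$$
 \sd(x,y)=\sd_\Sp(\wh x,\wh y)=\arccos\big(\la x,y\ra+\varphi(x)\varphi(y)\big).
$$
Replacing the last coordinate of $Y\in\Sp^d$ by its absolute value does not decrease
$\la\wh x,Y\ra$. Hence
\begin{equation}\label{eq:fold}
 \sd(x,\psi(Y))\le\sd_\Sp(\wh x,Y),\qquad x\in\BB^d,\quad Y\in\Sp^d .
\end{equation}

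We shall differentiate along projections of tangent vectors to the sphere. Let
$$
 E_x=\big\{\psi(V):\ V\in\RR^{d+1},\ \|V\|\le1,\ \la V,\wh x\ra=0\big\},\qquad x\in\BB^d .
$$
For a polynomial $f$, a vector $v\in\RR^d$ and $r\in\NN$, define
$$
 \partial_v^r f(x)=\frac{\mathrm{d}^r}{\mathrm{d}\zeta^r}f(x+\zeta v)\Big|_{\zeta=0}
 \quad\text{and}\quad
 G_rf(x)=\max_{v\in E_x}|\partial_v^r f(x)| .
$$
The function $G_rf$ is continuous, since $E_x$ is the image of the closed unit ball of
$\RR^{d+1}$ under a linear map that depends continuously on $x$.

\subsection{Doubling measures and the maximal function}
Let $\sB(x,t)=\{y\in\BB^d:\sd(x,y)<t\}$. A finite nonzero Borel measure $\nu$ on $\BB^d$ is
\emph{doubling}, with constant $L$, if
$$
 \nu(\sB(x,2t))\le L\,\nu(\sB(x,t)),\qquad x\in\BB^d,\quad t>0 .
$$
Iterating this inequality shows that every $\sB(x,t)$ has positive measure. A weight $W$ is
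doubling if $W(x)\dd x$ is. We write $\|\cdot\|_{p,\nu}$ for the (quasi-)norm of $L^p(\nu)$. As
in \cite{BX}, it means the uniform norm when $p=\infty$.

Let $\Pi_n^d$ consist of the polynomials in $d$ variables whose total degree does not exceed
$n$. For positive integers $m,n$ and $f\in\Pi_n^d$, define
\begin{equation}\label{eq:star}
 f^*(x)=\max_{y\in\BB^d}\frac{|f(y)|}{(1+n\,\sd(x,y))^m},\qquad x\in\BB^d .
\end{equation}
Since $1+n\,\sd(x,u)\le(1+n\,\sd(x,y))(1+n\,\sd(y,u))$, we have
\begin{equation}\label{eq:slow}
 |f(y)|\le f^*(y)\le(1+n\,\sd(x,y))^m f^*(x),\qquad x,y\in\BB^d .
\end{equation}
In particular, $f^*$ is continuous.

\section{$L^p$ Bernstein Inequalities on the Ball}

We state the theorem and comment on it in the first subsection. The second subsection contains
the entire proof.

\subsection{Main result}
The denominators of $\Phi_i$ and $\Phi_{i,j}$ vanish only on sets of Lebesgue measure zero. On
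these sets we take the two factors to be $0$.

\begin{thm}\label{thm:main}
Let $\nu$ be a doubling measure on $\BB^d$ with constant $L$, and let $0<p\le\infty$. There is
a constant $c$, depending only on $L$ and $p$, such that for $n,r\in\NN$ and $f\in\Pi_n^d$,
\begin{equation}\label{eq:main}
 \|G_rf\|_{p,\nu}\le c\,r!\,(2n)^r\|f\|_{p,\nu}.
\end{equation}
In particular,
\begin{align}
 \|\Phi_i^r\partial_i^r f\|_{p,\nu}&\le c\,r!\,(2n)^r\|f\|_{p,\nu},
   && 1\le i\le d, \label{eq:pi}\\
 \|\Phi_{i,j}D_{i,j}f\|_{p,\nu}&\le 2c\,n\,\|f\|_{p,\nu},
   && 1\le i<j\le d. \label{eq:pij}
\end{align}
\end{thm}

Theorem 3.1 of \cite{BX} is the case of \eqref{eq:pi} and \eqref{eq:pij} in which $p\ge1$ and
$\mathrm{d}\nu=W(x)\dd x$, with $W$ even in each variable.

\begin{rem}
For $\|x\|<1$, the set $E_x$ is the ellipsoid $\|v\|^2+\la x,v\ra^2/\varphi(x)^2\le1$. This is
the unit ball of the metric that appears in Baran's inequality for the uniform norm
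\cite{Ba}. In \cite{BX}, the inequality \eqref{eq:pi} is viewed as an $L^p$ form of Baran's
inequality. The inequality \eqref{eq:main} extends this to all directions, with the maximum
over directions taken inside the norm.
\end{rem}

\begin{rem}
It is pointed out in \cite{BX} that \eqref{eq:pij} does not extend to $\Phi_{i,j}^rD_{i,j}^r$.
For instance, $\Phi_{i,j}^2D_{i,j}^2x_i=-x_i/(x_i^2+x_j^2)$ is unbounded. By \eqref{eq:main},
it does extend to every order if the coefficients of $D_{i,j}$ are held fixed while
differentiating. For $r=2$, the resulting operator is
$\Phi_{i,j}^2(D_{i,j}^2+x_i\partial_i+x_j\partial_j)$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}
Fix positive integers $m,n$ and a polynomial $f\in\Pi_n^d$, and put $K=8^{m+1}$. We first bound
$f$ at the points of the complex sphere that lie close to $\wh x$.

\begin{lem}\label{lem:complex}
Let $x\in\BB^d$. If $Z\in\CC^{d+1}$ satisfies $Z_1^2+\cdots+Z_{d+1}^2=1$ and
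$\|Z-\wh x\|\le1/n$, then $|f(\psi(Z))|\le Kf^*(x)$.
\end{lem}

\begin{proof}
Write $Z=A+\ii B$ with $A,B\in\RR^{d+1}$. Then $\|A\|^2-\|B\|^2=1$ and $\la A,B\ra=0$, so there
are orthonormal vectors $U_1,U_2$ and a number $t\ge0$ such that $A=U_1\cosh t$ and
$B=U_2\sinh t$. In other words,
$$
 Z=\gamma(\ii t),\qquad\text{where}\quad \gamma(\theta)=U_1\cos\theta+U_2\sin\theta .
$$
We have $t\le\sinh t=\|B\|\le1/n$. Moreover, $\|U_1-\wh x\|\le\|A-\wh x\|\le1/n$, because
$\|\lambda U_1-\wh x\|^2=\lambda^2-2\lambda\la U_1,\wh x\ra+1$ increases for $\lambda\ge1$.
Hence $\sd_\Sp(\wh x,\gamma(\theta))\le 2/n+|\theta|$ for real $\theta$.

The function $T(\theta)=f(\psi(\gamma(\theta)))$ is a trigonometric polynomial of degree at
most $n$. By \eqref{eq:fold} and \eqref{eq:slow},
$$
 |T(\theta)|\le(3+n|\theta|)^m f^*(x)\le 2^m\,|3-\ii n\theta|^m f^*(x),\qquad\theta\in\RR .
$$
Being a polynomial in $e^{\ii\theta}$, the product $e^{\ii n\theta}T(\theta)$ is bounded in the
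half-plane $\operatorname{Im}\theta\ge0$. Therefore
$$
 g(\theta)=\frac{e^{\ii n\theta}\,T(\theta)}{(3-\ii n\theta)^m}
$$
is holomorphic in that half-plane and tends to $0$ at infinity there. On the real line,
$|g|\le2^mf^*(x)$. By the maximum principle the same bound holds at $\ii t$, so that
\[
 |f(\psi(Z))|=|T(\ii t)|\le e^{nt}(3+nt)^m\,2^mf^*(x)\le e\,8^mf^*(x)\le Kf^*(x). \qedhere
\]
\end{proof}

The next lemma is the pointwise form of the theorem.

\begin{lem}\label{lem:point}
For $x\in\BB^d$ and $r\in\NN$, we have $G_rf(x)\le K\,r!\,(2n)^rf^*(x)$.
\end{lem}

\begin{proof}
Let $v=\psi(V)$, where $\|V\|\le1$ and $\la V,\wh x\ra=0$. Let $\zeta\in\CC$ with
$|\zeta|\le1/(2n)$, and write $\wh x+\zeta V=(x+\zeta v,a)$. The squares of the coordinates of
this point add up to $1+\zeta^2\|V\|^2$. We move it onto the complex sphere by changing only
the last coordinate, on which $f\circ\psi$ does not depend.

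Choose $b\in\CC$ with $b^2=a^2-\zeta^2\|V\|^2$. Since $|b-a|\,|b+a|\le|\zeta|^2$, we may choose
the sign of $b$ so that $|b-a|\le|\zeta|$. Then $Z=(x+\zeta v,b)$ satisfies
$$
 Z_1^2+\cdots+Z_{d+1}^2=1 \quad\text{and}\quad
 \|Z-\wh x\|\le\|\zeta V\|+|b-a|\le 2|\zeta|\le 1/n .
$$
By Lemma \ref{lem:complex}, the polynomial $\zeta\mapsto f(x+\zeta v)$ is thus bounded by
$Kf^*(x)$ on the disc $|\zeta|\le1/(2n)$. Cauchy's estimate for its $r$-th derivative at $0$
gives the assertion.
\end{proof}

The case $r=1$ of this lemma controls the maximal function itself.

\begin{lem}\label{lem:max}
Let $\nu$ be doubling with constant $L$, let $0<p<\infty$, and assume $2^{mp}>L$. Then
$\|f^*\|_{p,\nu}\le c\,\|f\|_{p,\nu}$, where $c$ depends only on $L$, $p$ and $m$.
\end{lem}

\begin{proof}
Fix $x\in\BB^d$, and let $y$ be a point at which the maximum in \eqref{eq:star} is attained.
By \eqref{eq:slow}, $f^*(y)\le(1+n\,\sd(x,y))^mf^*(x)=|f(y)|$. By \eqref{eq:slow} again,
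$f^*\le2^m|f(y)|$ on $\sB(y,1/n)$. With $\delta=1/(2^{m+2}K)$, Lemma~\ref{lem:point} gives
$$
 G_1f(w)\le 2nK\cdot2^m|f(y)|=\frac{n}{2\delta}\,|f(y)|,\qquad w\in\sB(y,1/n).
$$

Let $u\in\sB(y,\delta/n)$. The shortest arc from $\wh y$ to $\wh u$ on $\Sp^d$ has length less
than $\delta/n$. It stays in the closed upper hemisphere, since its points are nonnegative
combinations of $\wh y$ and $\wh u$. If it is traversed at unit speed, its image $w(s)$ under
$\psi$ lies in $\sB(y,1/n)$ and has velocity $w'(s)\in E_{w(s)}$. Integrating the derivative of
$f(w(s))$, we obtain $|f(u)-f(y)|\le\frac12|f(y)|$, so that $|f(y)|\le2|f(u)|$. Since also
$1+n\,\sd(x,u)\le2(1+n\,\sd(x,y))$, it follows that
$$
 f^*(x)=\frac{|f(y)|}{(1+n\,\sd(x,y))^m}\le\frac{2^{m+1}|f(u)|}{(1+n\,\sd(x,u))^m},
 \qquad u\in\sB(y,\delta/n).
$$
For these $u$, doubling gives
$\nu(\sB(u,1/n))\le\nu(\sB(y,2/n))\le c\,\nu(\sB(y,\delta/n))$. We raise the last display to
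the power $p$, average over $\sB(y,\delta/n)$ with respect to $\nu$, and enlarge the domain of
integration. This yields
\begin{equation}\label{eq:avg}
 f^*(x)^p\le c\int_{\BB^d}\frac{|f(u)|^p}{(1+n\,\sd(x,u))^{mp}}\,
   \frac{\mathrm{d}\nu(u)}{\nu(\sB(u,1/n))},\qquad x\in\BB^d .
\end{equation}
On the other hand, for fixed $u$, splitting $\BB^d$ into the sets on which
$2^k\le1+n\,\sd(x,u)<2^{k+1}$ shows that
$$
 \int_{\BB^d}\frac{\mathrm{d}\nu(x)}{(1+n\,\sd(x,u))^{mp}}
 \le\sum_{k=0}^\infty\frac{\nu(\sB(u,2^{k+1}/n))}{2^{kmp}}
 \le\nu(\sB(u,1/n))\sum_{k=0}^\infty\frac{L^{k+1}}{2^{kmp}} .
$$
The last series converges because $2^{mp}>L$. Integrating \eqref{eq:avg} with respect to
$\mathrm{d}\nu(x)$ and changing the order of integration proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $p<\infty$, let $m$ be the smallest positive integer with $2^{mp}>L$. Then \eqref{eq:main}
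follows from Lemmas \ref{lem:point} and \ref{lem:max}. If $p=\infty$, it follows from
Lemma~\ref{lem:point} with $m=1$, since $f^*\le\|f\|_{\infty,\nu}$.

Wherever their denominators are nonzero, the two vectors
$$
 \frac{\varphi(x)e_i-x_ie_{d+1}}{\sqrt{x_i^2+\varphi(x)^2}}
 \qquad\text{and}\qquad
 \frac{x_ie_j-x_je_i}{\sqrt{x_i^2+x_j^2}}
$$
of $\RR^{d+1}$ have length $1$ and are orthogonal to $\wh x$. Their projections $\Phi_i(x)e_i$
and $\Phi_{i,j}(x)(x_ie_j-x_je_i)$ therefore belong to $E_x$. Hence
$$
 |\Phi_i^r\partial_i^rf|\le G_rf \quad\text{and}\quad |\Phi_{i,j}D_{i,j}f|\le G_1f
 \quad\text{on } \BB^d,
$$
and \eqref{eq:pi} and \eqref{eq:pij} follow from \eqref{eq:main}.
\end{proof}

\section{$L^p$ Bernstein Inequalities on the Simplex}

We now show that the same argument proves \cite[Theorem 3.1]{GX}, the result from which
\eqref{eq:BX} was originally derived. For $x\in\RR^d$ put $x_{d+1}=1-x_1-\cdots-x_d$, and let
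$\triangle^d=\{x\in\RR^d: x_k\ge0,\ 1\le k\le d+1\}$. In this section we redefine
$$
 \wh x=\big(\sqrt{x_1},\ldots,\sqrt{x_{d+1}}\,\big),\qquad \psi(Z)=(Z_1^2,\ldots,Z_d^2),
$$
and, using the differential of $\psi$ at $\wh x$,
$$
 E_x=\big\{(2\wh x_1V_1,\ldots,2\wh x_dV_d):\ V\in\RR^{d+1},\ \|V\|\le1,\
   \la V,\wh x\ra=0\big\}.
$$
The usual distance on $\triangle^d$ is $\sd(x,y)=\sd_\Sp(\wh x,\wh y)$. Doubling measures,
$f^*$ and $G_rf$ are defined as in Section 2. For $1\le i<j\le d+1$, let
$\phi_{i,j}(x)=\sqrt{x_ix_j/(x_i+x_j)}$, with the value $0$ if $x_i=x_j=0$.

\begin{thm}\label{thm:simplex}
Inequality \eqref{eq:main} holds for every doubling measure $\nu$ on $\triangle^d$ and
$0<p\le\infty$. In particular, with the convention $\partial_{d+1}=0$, we have for $n,r\in\NN$
and $f\in\Pi_n^d$,
$$
 \big\|\phi_{i,j}^r(\partial_i-\partial_j)^rf\big\|_{p,\nu}\le c\,r!\,n^r\|f\|_{p,\nu},
 \qquad 1\le i<j\le d+1 .
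$$
\end{thm}

\begin{proof}
Inequality \eqref{eq:slow} is unchanged, and \eqref{eq:fold} remains true because the lift of
$\psi(Y)$ is $(|Y_1|,\ldots,|Y_{d+1}|)$. In Lemma \ref{lem:complex}, $T$ now has degree at most
$2n$, so we use $e^{2\ii n\theta}$ in place of $e^{\ii n\theta}$. The conclusion is the same,
since $e^2\,8^m\le K$.

In Lemma \ref{lem:point}, let $v\in E_x$ correspond to $V$. We now correct every coordinate
$a_k=\wh x_k+\zeta V_k$ of $\wh x+\zeta V$. Choose $Z_k$ with
$$
 Z_k^2=a_k^2-\zeta^2V_k^2=x_k+2\zeta\,\wh x_kV_k,\qquad 1\le k\le d+1,
$$
and with the sign for which $|Z_k-a_k|\le|\zeta V_k|$. Then $\sum_kZ_k^2=1$,
$\psi(Z)=x+\zeta v$ and $\|Z-\wh x\|\le2|\zeta|$, which is all that the proof requires.

The proof of Lemma \ref{lem:max} applies as it stands, with the hemisphere replaced by the set
of points of $\Sp^d$ with nonnegative coordinates. This proves \eqref{eq:main}. Finally, the
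unit vector $V=(\wh x_je_i-\wh x_ie_j)/\sqrt{x_i+x_j}$ is orthogonal to $\wh x$, and the
corresponding $v\in E_x$ satisfies
$\partial_v^rf(x)=2^r\phi_{i,j}(x)^r(\partial_i-\partial_j)^rf(x)$.
\end{proof}

\end{document}
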